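\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\overline{\phi}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Kahane's problem on the two-torus]{Kahane's problem on the two-torus:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B05, 42B08, 42B20}

\begin{abstract}
Wright stated that a real-analytic map from $\T^2$ to $\T^d$ carries absolutely
convergent Fourier series to series with uniformly convergent rectangular sums
exactly when its second derivatives satisfy a divisibility condition. We give a
short proof that the condition is sufficient, and that it is necessary when the
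periodic part of the map has rank at least two. In rank one it is not necessary,
as an explicit trigonometric polynomial shows. We prove that the criterion valid
in every rank is the inequality $\psi_{st}^2\le C|\psi_{ss}\psi_{tt}|$.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Beurling and Helson \cite{BH}, a change of variable on the
circle which preserves absolute convergence of Fourier series must be affine.
Cohen \cite{C} found the same rigidity on general groups. Kahane asked which
changes of variable become admissible if the new series is only required to
converge uniformly. Alp\'ar showed that all real-analytic ones do, and Kaufman
simplified his proof. We refer to Wright \cite{W} for this history.

Wright took up the question for maps $\Phi:\T^2\to\T^d$, where $\T=\R/\Z$. Let
$A(\T^d)$ be the space of absolutely convergent Fourier series, and let $S_{M,N}$
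be the Fourier partial sum over $|k|\le M$, $|\ell|\le N$. The property in
question is
\[
\|S_{M,N}(f\circ\Phi)-f\circ\Phi\|_\infty\to0\ \text{ as }\min(M,N)\to\infty,
\ \text{ for all } f\in A(\T^d). \tag*{$(\Phi)_{rect}$}
\]
A real-analytic $\Phi$ lifts to
$\overline g(s,t)=\ph(s,t)+\vec L_1s+\vec L_2t$, with $\vec L_1,\vec L_2\in\Z^d$
and a real-analytic \emph{periodic part} $\ph:\T^2\to\R^d$. Put
$\psi(s,t,\omega)=\omega\cdot\ph(s,t)$ for $\omega\in\mathbb S^{d-1}$. Wright's
\emph{factorisation hypothesis} is
\[
\psi_{ss}\mid\psi_{st}\ \text{ and }\ \psi_{tt}\mid\psi_{st}
\ \text{ as analytic germs at each point of }\T^2\times\mathbb S^{d-1}. \tag{FH}
\]
His main theorem \cite[Theorem 1.3]{W} asserts that $(\Phi)_{rect}$ is equivalent
to (FH).

That assertion cannot be proved exactly as it stands, because its ``only if''
half is false in one case. To describe the case, define the \emph{rank} of $\ph$
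to be the dimension of the span of its components modulo constants. We also need
two inequalities, each required to hold on all of $\T^2\times\mathbb S^{d-1}$ for
some constant $C$:
\begin{gather}
|\psi_{st}|\le C\min(|\psi_{ss}|,|\psi_{tt}|), \tag{D}\\
\psi_{st}^2\le C\,|\psi_{ss}\,\psi_{tt}|. \tag{H}
\end{gather}
By compactness (FH) implies (D), and clearly (D) implies (H).

\begin{theorem}\label{main}
Let $\Phi:\T^2\to\T^d$ be real-analytic, with periodic part $\ph$.
\begin{itemize}
\item[(a)] If {\rm(FH)} holds, or merely {\rm(D)}, then $(\Phi)_{rect}$ holds.
\item[(b)] If $\ph$ has rank at least two, then $(\Phi)_{rect}$ holds if and only
if {\rm(FH)} holds. This happens exactly when $\ph=\overline f(s)+\overline h(t)$
or $\ph=\overline f(ks+\ell t)$, with $\overline f,\overline h$ periodic and
$k,\ell\in\Z$.
\item[(c)] In every rank, $(\Phi)_{rect}$ holds if and only if {\rm(H)} holds.
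\end{itemize}
\end{theorem}

Parts (a) and (b) give Wright's statement, except for the necessity of (FH) in
rank one. There it fails, and (c) replaces it.

\begin{proposition}\label{example}
The map $\Phi:\T^2\to\T$ given by
\[
\phi(s,t)=\sin^3(2\pi s)\sin^3(2\pi t)+6\sin(2\pi s)+6\sin(2\pi t)
\]
satisfies $(\Phi)_{rect}$ but not {\rm(FH)}.
\end{proposition}

The error in \cite{W} lies in Lemma 7.1 there, which says that if (FH) fails then
$\psi_{ss}\psi_{tt}=0\ne\psi_{st}$ at some point. Our example has no such point.
The maps which do have one are those treated in \cite[Section 7]{W}. They violate
(H), so (c) covers them.

The proof of sufficiency in \cite{W} compares Taylor coefficients at a moving
base point. For this it differentiates (FH) repeatedly and works out the
structure of the resulting polynomials. It also uses a separate one-dimensional
theory, the Stein--Wainger theorem and inductions on $d$. We need none of these.
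We measure derivatives by their suprema over dyadic rectangles. Then (D) says
directly that the mixed part of the phase is small on eccentric rectangles, and
that is enough.

Several ideas are borrowed. Decomposing dyadically, and playing van der Corput's
lemma against a comparison with a simpler phase, comes from Carbery, Wainger and
Wright \cite{CWW} and from \cite{W}. The role of even vertices of the Newton
polygon also comes from \cite{CWW}. The obstruction $e^{ist}$ is Fefferman's
\cite{F}, and rescaling towards it is suggested in \cite[Section 7]{W}. We use
Puiseux series in the manner of Phong and Stein \cite{PS}. The proof of Lemma
\ref{structure} ends with the classical argument that a complete flat surface is
a cylinder; compare \cite{HN}. No result of \cite{W} is used.

\subsection{Outline of the paper}
Sections \ref{reductions}--\ref{holds} prove part (a) and Proposition
\ref{example}. Section \ref{fails} shows that (H) is necessary. Section
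\ref{last} proves (b), and then the sufficiency of (H) in rank one.

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$, $\partial^{k,\ell}=\partial_s^k\partial_t^\ell$ and
$\br a=\min(a,1/a)$ for $a>0$, with $\br0=0$. From now on $\psi$ denotes an
arbitrary element of the finite-dimensional space
$V=\{\xi\cdot\ph:\xi\in\R^d\}$. By homogeneity, (D) or (H) holds for all
$\psi\in V$ with a single constant. The constants implied by $\lesssim$ and
$\sim$ may depend on $\Phi$, but never on $\psi$ or on the parameters
$x,y,\rho,\eta,\delta,\ep$ below.

\section{Preliminary reductions}\label{reductions}

As in \cite{W}, the property $(\Phi)_{rect}$ is equivalent to
\begin{equation}\label{uniform}
C_0:=\sup_{\overline m\in\Z^d}\ \sup_{M,N}\
\|S_{M,N}\,e(\overline m\cdot\overline g)\|_\infty<\infty .
\end{equation}
Indeed, each $e(\overline m\cdot\overline g)$ is smooth, so \eqref{uniform} gives
$(\Phi)_{rect}$ by dominated convergence in
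$f\circ\Phi=\sum\widehat f(\overline m)e(\overline m\cdot\overline g)$.
Conversely, $(\Phi)_{rect}$ bounds $S_{M,N}(f\circ\Phi)$ for $M,N\ge M_0(f)$.
A further truncation at an index below $M_0$ costs a factor of at most $2M_0+1$,
so all the partial sums are bounded. The uniform boundedness principle now gives
\eqref{uniform}.

Choose an even $\chi\in C_c^\infty(-\frac34,\frac34)$ with
$\sum_{j\in\Z}\chi(s+j)=1$. In each variable, the $M$th partial sum is
convolution on $\R$ with $\sin((2M+1)\pi s)\chi(s)/\sin\pi s$. Choose an even
$\zeta\in C_c^\infty(-\frac78,\frac78)$ equal to $1$ on $[-\frac34,\frac34]$. For
$\delta\in\mathcal D=\{1,\frac12,\frac14,\dots\}$ put
\[
\kappa_\delta(s)=\frac{\delta\,\chi(\delta s)}{\sin\pi\delta s}\,
\bigl(\zeta(s)-\zeta(2s)\bigr).
\]
These functions are odd, supported in $\frac38\le|s|\le\frac78$ and uniformly
bounded in $C^1$. For $s\ne0$ we have
$\sum_\delta\delta^{-1}\kappa_\delta(s/\delta)=\chi(s)/\sin\pi s$.
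Insert this decomposition in both variables, which dominated convergence permits,
and then write the sines $\sin((2M+1)\pi s)$ and $\sin((2N+1)\pi t)$ as
exponentials. We see that \eqref{uniform} follows from
\begin{equation}\label{goal}
\sum_{\delta,\ep\in\mathcal D}|I_{\delta,\ep}|\lesssim1,\qquad
I_{\delta,\ep}=\iint e^{iF(\delta s,\ep t)}\kappa_\delta(s)\kappa_\ep(t)\,ds\,dt,
\end{equation}
for all phases
\[
F(s,t)=\psi(x+s,y+t)+\rho s+\eta t,\qquad \psi\in V,\quad x,y,\rho,\eta\in\R .
\]

\section{A consequence of the inequality (H)}

\begin{lemma}\label{type}
Assume {\rm(H)}. There is an $n\ge2$ such that, for all $\psi\in V$, all $(x,y)$
and each fixed $j$,
\[
\|\psi_s\|_{C^j}\lesssim_j\sum_{k=2}^n|\partial_s^k\psi(x,y)|,\qquad
\|\psi_t\|_{C^j}\lesssim_j\sum_{k=2}^n|\partial_t^k\psi(x,y)|.
\]
\end{lemma}

\begin{proof}
Put $u=\psi_s$. By (H), $u_t=0$ wherever $u_s=0$. The function
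$m(t)=\max_su(s,t)$ is Lipschitz. Suppose that it is differentiable at $t$, and
that the maximum is attained at $s$. Then $m-u(s,\cdot)$ has a minimum at $t$, so
$m'(t)=u_t(s,t)=0$. Hence $m$ is constant, and likewise so is $\min_su(s,t)$.

Now suppose that $\partial_s^ku(x,y)=0$ for all $k\ge1$. Then $u(\cdot,y)$ is
constant and has mean zero, so it vanishes. By the previous paragraph
$u\equiv0$. Thus the open sets $\{(x,y,u):\partial_s^ku(x,y)\ne0\}$, $k\ge1$,
cover the product of $\T^2$ with the unit sphere of the finite-dimensional space
$\{\psi_s:\psi\in V\}$. Compactness and the equivalence of norms give the first
inequality. The second is symmetric.
\end{proof}

\section{Prelude to the proof of Theorem \ref{main}}\label{prelude}

Assume (H) throughout this section. With $R=[-\delta,\delta]\times[-\ep,\ep]$,
set
\begin{gather*}
X_{k,\ell}=\delta^k\ep^\ell\sup_R|\partial^{k,\ell}F|,\qquad
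\Lambda=\max_{1\le k+\ell\le2n+1}X_{k,\ell},\\
U=\delta\sup_{|s|\le\delta}|F_s(s,0)|,\qquad
W=\ep\sup_{|t|\le\ep}|F_t(0,t)|.
\end{gather*}
We prove one bound for $I_{\delta,\ep}$ from oscillation and one from
cancellation, and then combine them.

The first uses van der Corput's lemma in the form given in
\cite[Chapter VIII, Proposition 5]{S}. If $a$ is smooth and supported in the unit
disc, $\varphi$ is real, and some derivative of $\varphi$ of order $j\ge1$ has
modulus at least $1$ on the support of $a$, then
$|\iint e^{i\lambda\varphi}a|\le C\lambda^{-1/j}\|a\|_{C^1}$ for $\lambda>0$.
Here $C$ depends only on $j$ and on a bound for $\|\varphi\|_{C^{j+1}}$.

\begin{lemma}\label{decay}
We have $|I_{\delta,\ep}|\lesssim(1+\Lambda)^{-\gamma}$, where $\gamma=1/(2n)$.
\end{lemma}

\begin{proof}
Let $G(s,t)=F(\delta s,\ep t)$ on $[-1,1]^2$. Fix a point $z$ of this square and
put $J(z)=\sum_{1\le k+\ell\le2n}|\partial^{k,\ell}G(z)|$. If $k+\ell$ is $2n$ or
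$2n+1$, then $k\ge n$ or $\ell\ge n$. In the first case Lemma \ref{type} gives
\[
\sup|\partial^{k,\ell}G|\lesssim\delta^n\|\psi_s\|_{C^{2n}}
\lesssim\sum_{j=2}^n|\partial_s^jG(z)|\le J(z),
\]
and the second case is symmetric. Taylor's formula at $z$ now bounds the
derivatives of orders $1,\dots,2n-1$ as well. So $\Lambda\lesssim J(z)$ for every
$z$.

We may assume $\Lambda\ge1$. The phase $(G-G(0))/\Lambda$ is bounded in
$C^{2n+1}$. At each point, one of its derivatives of order between $1$ and $2n$
has modulus $\gtrsim1$, and this persists on a disc of radius $\gtrsim1$. Apply a
partition of unity and van der Corput's lemma.
\end{proof}

\begin{lemma}\label{cancel}
If $P$ is a real polynomial which is even in each variable, then
\[
|I_{\delta,\ep}|\lesssim UW+\delta\ep\sup_R|F_{st}-P_{st}|.
\]
In particular, $|I_{\delta,\ep}|\lesssim UW+X_{1,1}$.
\end{lemma}

\begin{proof}
Let $E(s,t)=\int_0^s\int_0^t(F_{st}-P_{st})$. Replacing $F$ by $F-E$ changes
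$I_{\delta,\ep}$ by $O(\delta\ep\sup_R|F_{st}-P_{st}|)$. The new phase is
$F(s,0)+F(0,t)$ plus a function which is even in each variable. Since
$\kappa_\delta$ and $\kappa_\ep$ are odd, folding the new integral into the first
quadrant produces the factor
\[
\bigl(e^{iF(\delta s,0)}-e^{iF(-\delta s,0)}\bigr)
\bigl(e^{iF(0,\ep t)}-e^{iF(0,-\ep t)}\bigr).
\]
Its modulus is at most $4UW$.
\end{proof}

Call a sequence $a_j\ge0$ \emph{lacunary} if $a_{j+1}\le a_j/2$ for all $j$. Such
a sequence has at most one term in each interval $[2^i,2^{i+1})$, so
$\sum_j\br{a_j}^\theta\le C_\theta$ for every $\theta>0$. Call a pair $(a,b)$ of
nonnegative functions of $(\delta,\ep)$ \emph{admissible} on
$\Omega\subset\mathcal D^2$ if
\[
a,b\lesssim1+\Lambda\ \text{ on }\Omega,\qquad
\sum_\Omega\br a^\theta\br b^\theta\lesssim_\theta1\ \text{ for every }\theta>0.
\]
The second condition holds, for example, when $a$ depends on only one of
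$\delta,\ep$ and is lacunary in it, while $b$ is lacunary in the other. So
$(U,W)$ is admissible on $\mathcal D^2$.

\begin{lemma}\label{sum}
Suppose that on $\Omega$ we have
$|I_{\delta,\ep}|\lesssim\sum_ja_j^{\alpha_j}b_j^{\beta_j}$, a finite sum with
fixed positive exponents and admissible pairs $(a_j,b_j)$. Then
$\sum_\Omega|I_{\delta,\ep}|\lesssim1$.
\end{lemma}

\begin{proof}
By Lemma \ref{decay} it suffices to sum
$w=\min((1+\Lambda)^{-\gamma},a^\alpha b^\beta)$ for one admissible pair. Since
$a\lesssim1+\Lambda$, we have $w\lesssim a^{-\gamma}$. Since
$b\lesssim1+\Lambda$, we have
\[
w^{\beta+\gamma}\le(1+\Lambda)^{-\gamma\beta}(a^\alpha b^\beta)^\gamma
\lesssim a^{\alpha\gamma}.
\]
So $w\lesssim\br a^{2\theta}$ for some $\theta>0$. The same holds for $b$, and
hence $w\lesssim\br a^\theta\br b^\theta$ if $\theta$ is small enough.
\end{proof}

\section{The proof of Theorem \ref{main} -- when (FH) holds}\label{holds}

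Assume only (D). Taking suprema over $R$ gives
$X_{1,1}\lesssim(\ep/\delta)X_{2,0}$ and $X_{1,1}\lesssim(\delta/\ep)X_{0,2}$. By
Lemma \ref{cancel},
\[
|I_{\delta,\ep}|\lesssim UW+\br{\delta/\ep}\,\Lambda .
\]
Halving both $\delta$ and $\ep$ at least halves $\Lambda$. Hence
\[
\sum_{\delta,\ep}\br{\delta/\ep}^\theta\br\Lambda^\theta
=\sum_{j\in\Z}2^{-\theta|j|}\sum_{\delta/\ep=2^j}\br\Lambda^\theta
\lesssim_\theta1,
\]
and the pair $(\br{\delta/\ep},\Lambda)$ is admissible. Lemma \ref{sum} gives
\eqref{goal}. This proves part (a). \qed

\subsection{Proof of Proposition \ref{example}}
After rescaling by $2\pi$, the function is $h=p^3q^3+6p+6q$, where $p=\sin s$ and
$q=\sin t$. We compute
\[
h_{st}=9p^2q^2\cos s\cos t,\qquad h_{ss}=-3p\,\Delta,\qquad
\Delta=2(1-q^3)+3p^2q^3 .
\]
If $q\le0$, then $\Delta=2+|q|^3(2-3p^2)\ge1$. If $q\ge0$, then
$\Delta\ge\cos^2t+p^2q^4$. In both cases $|p|q^2|\cos t|\le\Delta$, and so
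$|h_{st}|\le3|h_{ss}|$. By symmetry (D) holds, and part (a) gives
$(\Phi)_{rect}$.

On the other hand, along the line $(s,t)=(\tau,\frac\pi2+c\tau)$ we have
\[
\frac{h_{st}}{h_{ss}}=-\frac{3pq^2\cos s\cos t}{\Delta}\longrightarrow
\frac{c}{1+c^2}\qquad(\tau\to0).
\]
The limit depends on $c$. So the quotient has no continuous extension to
$(0,\frac\pi2)$, and (FH) fails. \qed

\medskip
The map $(\phi,0,\dots,0)$ is a counterexample for any $d$. Viewed as a function
of three variables, $\phi$ also shows that the condition announced for $\T^3$ in
\cite[Section 9]{W} is not necessary.

\section{The proof of Theorem \ref{main} -- when (H) fails}\label{fails}

We show that \eqref{uniform} implies (H). Let $G=\overline m\cdot\overline g$
with $\overline m\in\Z^d$, and let $(x,y)$ be a point where $G_sG_tG_{st}\ne0$.
Write $(\alpha,\beta)$ for the gradient of $G$ there, and
$Q(s,t)=\frac12as^2+bst+\frac12ct^2$ for its quadratic Taylor term. Let
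$\widehat\mu(s)=\int\mu(\xi)e(-s\xi)\,d\xi$.

\begin{lemma}\label{limit}
For all $\mu,\nu\in C_c^\infty(\R)$,
\begin{equation}\label{Q}
\Bigl|\iint e(Q(s,t))\,\widehat\mu(s)\,\widehat\nu(t)\,ds\,dt\Bigr|
\le C_0\|\mu'\|_1\|\nu'\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
For a positive integer $j$, put $f=e(j^2G)$ and
\[
\mu_j(\xi)=\mu(\xi/j-j\alpha)+\mu(-\xi/j-j\alpha).
\]
Define $\nu_j$ in the same way from $\nu$ and $\beta$. These functions are even,
so $\mu_j(k)=-\int_{|k|}^\infty\mu_j'$, and similarly for $\nu_j$. Expanding $f$
in its Fourier series, we get
\[
\iint f(x+s,y+t)\widehat{\mu_j}(s)\widehat{\nu_j}(t)\,ds\,dt
=\int_0^\infty\!\!\int_0^\infty\mu_j'(u)\nu_j'(v)\,
S_{\lfloor u\rfloor,\lfloor v\rfloor}f(x,y)\,du\,dv .
\]
The right side has modulus at most $C_0\|\mu'\|_1\|\nu'\|_1$. After the
substitution $(s,t)\to(s/j,t/j)$, the left side is $f(x,y)$ times
\[
\iint e(Q_j(s,t))\bigl[\widehat\mu(s)+e(2j\alpha s)\widehat\mu(-s)\bigr]
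\bigl[\widehat\nu(t)+e(2j\beta t)\widehat\nu(-t)\bigr]\,ds\,dt,
\]
where the $Q_j$ are real and tend pointwise to $Q$. Let $j\to\infty$. By
dominated convergence we may replace $Q_j$ by $Q$. Since $\alpha\beta\ne0$, the
Riemann--Lebesgue lemma then removes three of the four terms.
\end{proof}

Suppose that $ac/b^2\to0$ along some sequence of choices of $\overline m$ and
$(x,y)$. Dilating $\mu$ and $\nu$ shows that \eqref{Q} also holds for
$Q(\sigma s,\tau t)$, for any $\sigma,\tau\ne0$. Along the sequence we can choose
$\sigma\tau=1/b$ with $a\sigma^2\to0$ and $c\tau^2\to0$. In the limit, \eqref{Q}
holds for $Q=st$. By Fourier inversion this says that
\[
\Bigl|\int\widehat\mu(s)\,\nu(s)\,ds\Bigr|\le C_0\|\mu'\|_1\|\nu'\|_1 .
\]
Approximate $e^{-2\pi\xi}\mathbf 1_{\xi>0}$ and $\mathbf 1_{[0,T]}$ in $L^1$ by
test functions $\mu$ and $\nu$ of total variation at most $2$. We obtain
\[
\frac1{2\pi}\Bigl|\int_0^T\frac{ds}{1+is}\Bigr|\le4C_0,
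\]
which is false for large $T$.

Hence $G_{st}^2\le C|G_{ss}G_{tt}|$ wherever $G_sG_tG_{st}\ne0$, with $C$
independent of $\overline m$. By analyticity such points are dense unless
$G_{st}\equiv0$, so the inequality holds everywhere. The directions of the
vectors $\overline m$ are dense in $\mathbb S^{d-1}$, and (H) follows. \qed

\section{The proof of Theorem \ref{main} -- when (H) holds}\label{last}

\subsection{Rank at least two}
Both forms listed in part (b) satisfy (FH), with constant quotients. In view of
Sections \ref{holds} and \ref{fails}, the next lemma therefore proves (b), and
also (c) in rank at least two.

\begin{lemma}\label{structure}
If {\rm(H)} holds and $\ph$ has rank at least two, then
$\ph=\overline f(s)+\overline h(t)$ or $\ph=\overline f(ks+\ell t)$.
\end{lemma}

\begin{proof}
If $\ph_{st}\equiv0$ we have the first form. Otherwise we work on a disc where
$\ph_{st}\ne0$. By (H), a vector orthogonal to $\ph_{ss}$ or to $\ph_{tt}$ is
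orthogonal to $\ph_{st}$. So these three vectors are nonzero and parallel. Write
$\ph_{st}=K\ph_{ss}$ and $\ph_{tt}=J\ph_{ss}$, with $K$ and $J$ analytic. Then
$\ph_{sst}=K_s\ph_{ss}+K\ph_{sss}$, and the identity
$\partial_t\ph_{st}=\partial_s\ph_{tt}$ becomes
\[
(J-K^2)\,\ph_{sss}=(K_t+KK_s-J_s)\,\ph_{ss}.
\]

Suppose that $J\ne K^2$ on some smaller disc. There $\ph_{sss}$ and $\ph_{sst}$
are multiples of $\ph_{ss}$, so $\ph_{ss}$ has a fixed direction. For $\xi$
orthogonal to this direction, $\xi\cdot\ph$ is affine on the disc, and so is
constant by analyticity and periodicity. This contradicts the rank assumption.

So $J=K^2$, and therefore $K_t=KK_s$. The vector field $\partial_t-K\partial_s$
thus annihilates both $K$ and $\ph_s$. Its integral curves are line segments, and
by analyticity $\ph_s$ is constant on the whole lines in $\R^2$ which contain
them. Since $\ph_{ss}\ne0$, the map $\ph_s$ is injective on a short horizontal
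segment. The lines through the points of this segment cannot meet, so they are
parallel. Hence $K$ equals a constant $K_0$ on an open set.

On that set $\ph_t-K_0\ph_s$ has zero gradient. So it is constant on $\T^2$, and
it vanishes because it has mean zero. Thus $\ph$ is a function of $s+K_0t$. This
function is nonconstant and has periods $1$ and $K_0$. So $K_0$ is rational, and
we have the second form.
\end{proof}

\subsection{Rank one}
It remains to prove \eqref{goal} when $\psi=\lambda\phi$, where $\lambda\in\R$
and $\phi$ is one fixed function satisfying (H). (Additive constants do not
affect $|I_{\delta,\ep}|$.) If $\phi_{st}\equiv0$, as happens in particular in
rank zero, then part (a) applies. So assume $\phi_{st}\not\equiv0$.

By compactness it suffices to treat $(x,y)$ near a given point, which we take to
be the origin. Thus $|x|,|y|\le r$ for a small fixed $r$, on which constants may
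now depend.

Let $\phi^\circ=\sum_{k+\ell\ge2}c_{k\ell}s^kt^\ell$ be the Taylor series of
$\phi$ without its affine part. Its Newton polygon $\Gamma$ is the convex hull of
the quadrants $(k,\ell)+[0,\infty)^2$ with $c_{k\ell}\ne0$. By Lemma \ref{type},
$\Gamma$ has a vertex on each axis and all its vertices lie in $[0,n]^2$. Call
the vertices off the axes \emph{mixed}.

\begin{lemma}\label{even}
Both coordinates of a mixed vertex $(k,\ell)$ are even.
\end{lemma}

\begin{proof}
Since $(k,\ell)$ is a vertex, there are $a,b>0$ such that
\[
\tau^{-ak-b\ell}\phi^\circ(\tau^as,\tau^bt)\to c_{k\ell}s^kt^\ell
\qquad(\tau\to0^+)
\]
in $C^2$ on compact sets. The inequality (H) passes to this limit. It gives
$k^2\ell^2\le Ck(k-1)\ell(\ell-1)$, so $k,\ell\ge2$.

Put $u=\phi^\circ_s$, so that $u(0,0)=0$. A real-analytic function has finitely
many critical values on a compact set \cite{SS}. Hence, in a small square
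$[-r_0,r_0]^2$, every critical point of $u$ is a zero of $u$. By (H), every zero
of $u_s$ is a critical point of $u$. As $u(\cdot,0)\not\equiv0$, we can arrange
that $u(r_0,0)\neq0$. Changing the sign of $\phi$ if necessary, we assume
$u(r_0,0)>0$.

Suppose that $\ell$ is odd. For small $\tau$ and one choice of sign in
$t=\pm\tau^b$, both $u$ and $u_s$ are negative at $(\tau^a,t)$, while
$u(r_0,t)>0$. So $u(\cdot,t)$ has a negative interior minimum on $[\tau^a,r_0]$.
There $u_s=0$ but $u\ne0$, a contradiction. Hence $\ell$ is even, and by symmetry
so is $k$.
\end{proof}

\begin{lemma}\label{roots}
If $\ep\le r$, $\delta<|x|$ and $\delta|y|\le\ep|x|$, then
\[
X_{0,2}\lesssim B:=\ep^2\sup_{|t|\le\ep}|F_{tt}(0,t)|.
\]
\end{lemma}

\begin{proof}
We have $\phi_{tt}(0,\cdot)\not\equiv0$. By the Weierstrass preparation theorem
and Puiseux's theorem,
\[
|\phi_{tt}(s,t)|\sim\prod_{j=1}^m|t-z_j(s)|\qquad(|s|,|t|\le2r)
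\]
for some $m\ge0$. On each side of $s=0$, the complex roots $z_j$ are convergent
series in positive powers of $|s|^{1/N}$, for some integer $N$. So on the side
containing $x$, a root $z$ which is not identically zero satisfies
$|z(s)|\sim|s|^a$ and $|z'(s)|\lesssim|s|^{a-1}$ for some $a>0$. For
$|s|\le\delta$, integration gives
\[
|z(x+s)-z(x)|\lesssim|x|^a\,\bigl|(1+s/x)^a-1\bigr|
\lesssim\frac{\delta}{|x|}\,|z(x)|\le\ep+|y-z(x)|.
\]
Hence $|\phi_{tt}(x+s,y+t)|\lesssim\prod_j(\ep+|y-z_j(x)|)$ for $(s,t)\in R$.
Some $t_0\in[-\ep,\ep]$ satisfies $|y+t_0-z_j(x)|\ge\ep/(m+1)$ for all $j$. The
product is then $\lesssim|\phi_{tt}(x,y+t_0)|$.
\end{proof}

We now cover $\mathcal D^2$ by three regions and apply Lemmas \ref{cancel} and
\ref{sum} on each.

\medskip\noindent{\bf Case 1}: $\max(\delta,\ep)>r$.
Here $X_{1,1}\lesssim\delta X_{1,1}+\ep X_{1,1}$. Since $X_{1,1}$ is lacunary in
each variable, the pairs $(\delta,X_{1,1})$ and $(\ep,X_{1,1})$ are admissible.

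\medskip\noindent{\bf Case 2}: $\delta,\ep\le r$ and $\max(|x|/\delta,|y|/\ep)>1$.
By symmetry we may assume that $|x|/\delta$ is the larger ratio. Then (H) and
Lemma \ref{roots} give
\[
X_{1,1}\lesssim X_{2,0}^{1/2}X_{0,2}^{1/2}\lesssim X_{2,0}^{1/2}B^{1/2}.
\]
The pair $(B,X_{2,0})$ is admissible, because $B$ depends only on $\ep$ and is
lacunary, while $X_{2,0}$ is lacunary in $\delta$.

\medskip\noindent{\bf Case 3}: $|x|\le\delta\le r$ and $|y|\le\ep\le r$.
For $v=(k,\ell)$ put $Y_v=|\lambda|\delta^k\ep^\ell$. Since $(-x,-y)\in R$, we
have $Y_v\lesssim\Lambda$ for every vertex $v$ of $\Gamma$.

Let $P$ be the sum of the terms of $\phi^\circ$ at the mixed vertices. By Lemma
\ref{even}, it is even in each variable. Let $T$ be the sum of the other terms
with $k,\ell\ge1$. Among the exponents occurring in $T$, finitely many are
minimal for the coordinatewise order; call them $w_j$. From
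\[
F_{st}-\lambda P_{st}=\lambda\bigl[P_{st}(x+s,y+t)-P_{st}(s,t)\bigr]
+\lambda T_{st}(x+s,y+t)
\]
and Lemma \ref{cancel}, applied with $\lambda P$, we obtain
\begin{equation}\label{three}
|I_{\delta,\ep}|\lesssim UW+\sum_{v\text{ mixed}}
\Bigl(\frac{|x|}\delta+\frac{|y|}\ep\Bigr)Y_v+\sum_jY_{w_j}.
\end{equation}

Each $w=w_j$ dominates, coordinatewise, a point $w'$ of a bounded edge of
$\Gamma$. We can arrange that $w'$ is not a vertex. Indeed, suppose that it is.
As $w$ is neither a vertex nor on an axis, $w$ strictly exceeds $w'$ in some
coordinate in which $w'$ is not largest among the vertices. Move $w'$ slightly
along the edge on which this coordinate increases; the other coordinate
decreases. Thus $w\ge\alpha v+(1-\alpha)v'$ with adjacent vertices $v,v'$ and
$0<\alpha<1$. It follows that $Y_w\le Y_v^\alpha Y_{v'}^{1-\alpha}$.

So, apart from $(U,W)$, the pairs which occur in \eqref{three} are
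$(|x|/\delta,Y_v)$ and $(|y|/\ep,Y_v)$ with $v$ mixed, and $(Y_v,Y_{v'})$ with
$v,v'$ adjacent. All these quantities are $\lesssim1+\Lambda$. Each pair has the
form $(c\,\delta^k\ep^\ell,c'\delta^{k'}\ep^{\ell'})$ with linearly independent
integer exponent vectors. The map
$(\delta,\ep)\mapsto(\delta^k\ep^\ell,\delta^{k'}\ep^{\ell'})$ is then injective,
so the sum in the definition of admissibility is at most
\[
\sum_{i,i'\in\Z}\br{c\,2^i}^\theta\br{c'2^{i'}}^\theta\lesssim_\theta1 .
\]
Hence all the pairs are admissible. This proves \eqref{goal}, and completes the
proof of Theorem \ref{main}. \qed

\begin{thebibliography}{9}

\bibitem{BH} A. Beurling and H. Helson, \emph{Fourier--Stieltjes transforms with
bounded powers}, Math. Scand. \textbf{1} (1953), 120--126.

\bibitem{CWW} A. Carbery, S. Wainger and J. Wright, \emph{Double Hilbert
transforms along polynomial surfaces in $\R^3$}, Duke Math. J. \textbf{101}
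(2000), 499--513.

\bibitem{C} P. J. Cohen, \emph{On homomorphisms of group algebras}, Amer. J.
Math. \textbf{82} (1960), 213--226.

\bibitem{F} C. Fefferman, \emph{On the divergence of multiple Fourier series},
Bull. Amer. Math. Soc. \textbf{77} (1971), 191--195.

\bibitem{HN} P. Hartman and L. Nirenberg, \emph{On spherical image maps whose
Jacobians do not change sign}, Amer. J. Math. \textbf{81} (1959), 901--920.

\bibitem{PS} D. H. Phong and E. M. Stein, \emph{The Newton polyhedron and
oscillatory integral operators}, Acta Math. \textbf{179} (1997), 105--152.

\bibitem{SS} J. Sou\v cek and V. Sou\v cek, \emph{Morse--Sard theorem for
real-analytic functions}, Comment. Math. Univ. Carolinae \textbf{13} (1972),
45--51.

\bibitem{S} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{W} J. Wright, \emph{On a problem of Kahane in higher dimensions},
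arXiv:1611.05398 (2016).

\end{thebibliography}

\end{document}
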